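# The hyperkähler Birman–Hilden theorem is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raman's main theorem asserts that the hyperkähler universal cover of an Enriques manifold has the smooth Birman–Hilden property. No simpler proof of it can be given, because the statement is false. We construct a diffeomorphism of an Enriques surface that is not isotopic to the identity, although its lift to the K3 surface is. The proof counts the fixed points of an involution on a 6-manifold. For every Enriques manifold of index at least 3, we show that there are infinitely many such mapping classes. We also give short proofs of two statements that remain true, and we locate the step that fails in the original argument.

## 1. Introduction

All manifolds, diffeomorphisms and isotopies are smooth. Let $X$ be a closed, oriented, simply connected manifold. Let a finite group $D$ act freely on $X$, preserving orientation, and let $p\colon X\to Y=X/D$ be the quotient map.

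A diffeomorphism of $X$ is *symmetric* if it lies in the normalizer $\operatorname{SDiff}(X)$ of $D$ in $\operatorname{Diff}^+(X)$. A *symmetric isotopy* is an isotopy through symmetric diffeomorphisms. Since $D$ is finite, a symmetric isotopy that starts at a map commuting with $D$ consists entirely of such maps.

Write $\operatorname{Mod}(X)=\pi_0\operatorname{Diff}^+(X)$, and let $\operatorname{SMod}(X)$ be the image of $\operatorname{SDiff}(X)$ in this group. The cover has the *Birman–Hilden property* if isotopic symmetric diffeomorphisms are always symmetrically isotopic.

Lifting diffeomorphisms gives an exact sequence (see §2)
$$1\longrightarrow K\longrightarrow \operatorname{Mod}(Y)\longrightarrow \operatorname{SMod}(X)/D\longrightarrow 1. \tag{1}$$
Here $K$ consists of the mapping classes that have a lift isotopic to the identity. The Birman–Hilden property forces $K=1$.

### Previous work

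The classical theorem for hyperbolic surfaces is due to Birman–Hilden [BH] and Maclachlan–Harvey [MH].

An *Enriques manifold* is a non-simply-connected complex manifold whose universal cover is a compact irreducible hyperkähler manifold. Its fundamental group is cyclic, and the order of this group is called the *index*. Examples of index 2, 3 and 4 exist [BNS, OS1].

Raman [R, Theorem A, restated as Theorem 7.3] asserts that all these covers have the Birman–Hilden property, so that (1) gives an isomorphism $\operatorname{Mod}(Y)\cong\operatorname{SMod}(X)/D$. The motivating case is the Enriques surface [R, Corollary 1.5]. The theorem is used in [Bi] and is quoted as known in [Ch] (October 2026). I know of no other proof and no earlier counterexample.

The closest work is that of Arabadji and Baykur [ArB] on twists along embedded real projective planes. They show that such a twist has infinite order in a tubular neighbourhood, relative to the boundary. They also show that its odd powers are nontrivial in many closed 4-manifolds, but they leave its order there undetermined. Galvin [Ga] and Cha [Ch] construct nontrivial, homologically trivial homeomorphisms of the Enriques surface. These do not decide the smooth question.

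### New results

**Theorem 1.** *Let $X\to Y$ be the K3 cover of an Enriques surface, with deck involution $\iota$. There is an orientation-preserving diffeomorphism $\tau$ of $X$ that commutes with $\iota$ and has the following properties, where $\bar\tau$ is the induced diffeomorphism of $Y$.*

1. *$\tau^2$ is isotopic to the identity of $X$.*
2. *If $\bar\tau^k$ is isotopic to the identity of $Y$, then $8\mid k$.*

*Hence $\bar\tau^2,\bar\tau^4,\bar\tau^6$ represent distinct nontrivial elements of $K$, and the cover does not have the Birman–Hilden property.*

**Theorem 2.** *If $\dim X=4n\ge 8$ and $D$ is cyclic of order at least 3, then $K$ is infinite. In particular, the Birman–Hilden property fails for every Enriques manifold of index at least 3.*

For an Enriques surface, let $\operatorname{Teich}(Y)$ be the space of Enriques complex structures on $Y$ modulo isotopy. Define $\operatorname{Teich}(X)$ in the same way with K3 structures. Following [R], let $\operatorname{Teich}_s(Y)$ be the quotient of $\operatorname{Teich}(Y)$ that identifies inseparable points.

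**Theorem 3.** *Let $X\to Y$ be the K3 cover of an Enriques surface.*

1. *$K$ acts freely on $\operatorname{Teich}(Y)$, and its orbits are exactly the nonempty fibres of $p^*\colon\operatorname{Teich}(Y)\to\operatorname{Teich}(X)$.*
2. *There is a connected component of $\operatorname{Teich}_s(Y)$ on which the period map is not injective.*

Part 1 corrects [R, Theorem 6.10], which asserts that $p^*$ is injective. Part 2 shows that [R, Theorem B] also fails. The classical Torelli theorem for Enriques surfaces concerns isomorphism classes and is unaffected.

I do not compute $K$, and I do not decide the case of index 2 in real dimension greater than 4. No proof below relies on a result of [R].

## 2. What covering theory gives

Suppose that "isotopy" in the definition of $\operatorname{SMod}(X)$ is replaced by "symmetric isotopy". Then the claimed isomorphism is true, and it needs no geometry.

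**Lemma 4.** *Descent to $Y$ induces an isomorphism $\pi_0(\operatorname{SDiff}(X))/D\cong\operatorname{Mod}(Y)$, where $D$ stands for its image in $\pi_0(\operatorname{SDiff}(X))$.*

*Proof.* Since $X$ is simply connected, every diffeomorphism of $Y$ lifts, and its lifts normalize $D$. So $\operatorname{SDiff}(X)\to\operatorname{Diff}^+(Y)$ is onto, with kernel $D$. An isotopy of $Y$ lifts to a symmetric isotopy starting at any chosen lift. Hence a symmetric diffeomorphism descends to the trivial mapping class exactly when it is symmetrically isotopic to an element of $D$. ∎

Composing the inverse isomorphism with the surjection $\pi_0(\operatorname{SDiff}(X))/D\to\operatorname{SMod}(X)/D$ gives (1). The content of Raman's theorem is that this last surjection is injective.

## 3. The Enriques surface: proof of Theorem 1

We take $\tau$ to be the monodromy of a family of K3 surfaces that acquires a node at a fixed point of the involution. Geometrically, $\bar\tau$ is a projective twist in the sense of [ArB], but we will not need this description.

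### 3.1. Counting fixed points

The following divisibility is classical (compare [CF, AB]).

**Lemma 5.** *Let $Z$ be a closed almost complex 6-manifold. Let $\sigma$ be an involution of $Z$ that preserves the almost complex structure and has exactly $k<\infty$ fixed points. Then $8\mid k$.*

*Proof.* Choose an invariant Hermitian metric. The operator
$$Q=\bar\partial+\bar\partial^*\colon\Omega^{0,\mathrm{even}}(Z)\to\Omega^{0,\mathrm{odd}}(Z)$$
is elliptic, whether or not the structure is integrable, and it commutes with $\sigma^*$. At an isolated fixed point $z$ of an involution we have $d\sigma_z=-1$. So $\sigma^*$ acts on $\Lambda^{0,j}_z$ by $(-1)^j$. The Atiyah–Bott formula [AB, Theorem A] gives
$$\operatorname{tr}(\sigma^*|\ker Q)-\operatorname{tr}(\sigma^*|\operatorname{coker}Q)
=\sum_{\sigma(z)=z}\frac{\sum_j(-1)^j\operatorname{tr}(\sigma^*|\Lambda^{0,j}_z)}{|\det_{\mathbb R}(1-d\sigma_z)|}
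=k\cdot\frac{1+3+3+1}{2^6}=\frac k8 .$$
The left side is an integer, because it is a difference of traces of involutions. ∎

### 3.2. The family

Let $P=(\mathbb{CP}^1)^3$, with coordinates $([x_0:x_1],[y_0:y_1],[z_0:z_1])$. Let $\sigma$ be the involution that changes the signs of $x_1,y_1,z_1$. It has eight fixed points, one of which is $o=\{x_1=y_1=z_1=0\}$.

Consider the eight invariant monomials $x_i^2y_j^2z_l^2$, and put $G=x_0^2y_0^2z_0^2$. The other seven have $o$ as their only common zero. Let $F$ be a general linear combination of these seven, with all coefficients nonzero. Then:

* By Bertini's theorem, $F$ vanishes transversally away from $o$.
* In affine coordinates at $o$, we have $F/G=\alpha x^2+\beta y^2+\gamma z^2+(\text{higher terms})$ with $\alpha\beta\gamma\neq0$.
* At each of the other seven fixed points, exactly one of the eight monomials is nonzero. So $G=0$ and $F\ne0$ there.

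Set
$$\mathcal X=\{(q,t)\in P\times\mathbb C:\ F(q)=tG(q),\ |t|<\varepsilon\},$$
and write $X_t$ for the fibre over $t$. Near $(o,0)$, the space $\mathcal X$ is the graph of $F/G$. By the holomorphic Morse lemma, it has local coordinates there in which
$$t=u^2+v^2+w^2. \tag{2}$$
At every other point of $X_0$, the space $\mathcal X$ is smooth and $t$ is a submersion.

By compactness, for small $\varepsilon$ the space $\mathcal X$ is a complex threefold and $(o,0)$ is the only critical point of $t$. After replacing $F$ by a large multiple, we may take $\varepsilon=4$. The involution $\sigma$ acts fibrewise on $\mathcal X$, and **its only fixed point is $(o,0)$**.

For $t\neq0$, the fibre $X_t$ is a smooth surface of tridegree $(2,2,2)$. It is a K3 surface, by adjunction and the Lefschetz hyperplane theorem, and $\sigma$ acts freely on it. Put
$$X=X_1,\qquad \iota=\sigma|_X,\qquad Y=X/\iota .$$
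Then $Y$ is an Enriques surface. All Enriques surfaces are diffeomorphic [BHPV, Chapter VIII], so it suffices to treat this one.

Lift the rotation field of the circle $|t|=1$ to a vector field on its preimage in $\mathcal X$, and average the lift over $\sigma$. Its flow gives equivariant diffeomorphisms $\phi_\theta\colon X\to X_{e^{i\theta}}$. Define $\tau=\phi_{2\pi}$.

### 3.3. The square of $\tau$ is isotopic to the identity

This is a well-known consequence of Atiyah's simultaneous resolution [At], observed by Kronheimer (see [Se]). We recall the argument.

Pull the family back along $t=s^2$, with $|s|<2$. Away from $(o,0)$, the new total space is smooth and $s$ is a submersion. By (2), near $(o,0)$ it is given by $ab=ce$, where
$$a=u+iv,\qquad b=u-iv,\qquad c=s-w,\qquad e=s+w .$$
Replace a neighbourhood of this point by its preimage in
$$\{(a,b,c,e,[\lambda:\mu])\in\mathbb C^4\times\mathbb{CP}^1:\ \mu a=\lambda c,\ \ \mu e=\lambda b\}.$$
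This is a proper modification, and it changes nothing away from the singular point. The new space has two charts:

* For $\mu=1$, the coordinates are $(\lambda,b,c)$, and $2s=c+\lambda b$.
* For $\lambda=1$, the coordinates are $(\mu,a,e)$, and $2s=e+\mu a$.

Thus $s$ is now a proper submersion onto the whole disc. By Ehresmann's theorem, it is a trivial smooth bundle. Its monodromy around $|s|=1$ is $\tau^2$, so $\tau^2$ is isotopic to the identity. This proves part 1.

### 3.4. The obstruction to a symmetric isotopy

**Proposition 6.** *If $k\geq1$ and $\tau^k$ is symmetrically isotopic to the identity, then $8\mid k$.*

*Proof.* **Step 1: a complex threefold with $k$ fixed points.** Let $\mathbb D$ be the closed unit disc, and put $r(s)=2s^k-1$. This polynomial maps $\mathbb D$ into $\{|t|<4\}$. It has $k$ simple zeros, all in the interior of $\mathbb D$. Define
$$A=\{(q,s)\in P\times\mathbb D:\ F(q)=r(s)G(q)\}.$$
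The only critical value of $t\colon\mathcal X\to\mathbb C$ is $0$, and $0$ is a regular value of $r$. So the two maps are transverse, and $A$ is a compact complex threefold with boundary. The holomorphic involution $\sigma$ has exactly $k$ fixed points on $A$, namely the points $(o,s)$ with $r(s)=0$.

**Step 2: closing it up.** The loop $r|_{\partial\mathbb D}$ winds $k$ times around $0$. Hence $\partial A$, with its involution, is the mapping torus of $\tau^k$. By hypothesis, it is therefore equivariantly diffeomorphic to $X\times S^1$ with the involution $\iota\times\mathrm{id}$. Using equivariant collars, form the closed 6-manifold
$$Z=A\cup_{\partial}(X\times\mathbb D).$$
The involution $\sigma$ extends to $Z$ as $\iota\times\mathrm{id}$. Since $\iota$ is free, it still has exactly $k$ fixed points.

**Step 3: extending the almost complex structure.** Put $B=Y\times\mathbb D$, the quotient of the second piece of $Z$. The complex structure of $A$ descends to a complex structure on the vector bundle $TB|_{\partial B}$. Since $B$ is orientable and $\partial B$ is connected, we can orient $B$ compatibly with it.

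Complex structures on $TB$ that induce this orientation are the sections of a bundle with fibre
$$GL_6^+(\mathbb R)/GL_3(\mathbb C)\simeq SO(6)/U(3)\cong\mathbb{CP}^3 .$$
The obstructions to extending our section from $\partial B$ to $B$ lie in the groups
$$H^{j+1}(B,\partial B;\pi_j(\mathbb{CP}^3)),\qquad j\le5 .$$
The coefficients are untwisted, because $GL_6^+(\mathbb R)$ is connected. In this range the only nonzero homotopy group is $\pi_2(\mathbb{CP}^3)=\mathbb Z$. The corresponding obstruction group is
$$H^3(Y\times\mathbb D,\,Y\times S^1;\mathbb Z)\cong H^1(Y;\mathbb Z)=0 .$$
So the section extends, and the extension can be taken smooth across the gluing.

Lifting it to $X\times\mathbb D$ gives a $\sigma$-invariant almost complex structure on $Z$. By Lemma 5, $8\mid k$. ∎

*Proof of Theorem 1, part 2.* We may assume $k\ge1$. Suppose $\bar\tau^k$ is isotopic to the identity. By Lemma 4, $\tau^k$ is symmetrically isotopic to $\mathrm{id}$ or to $\iota$. In either case $\tau^{2k}$ is symmetrically isotopic to $\mathrm{id}$, so $k$ is even by Proposition 6.

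By part 1, $\tau^k$ is then isotopic to $\mathrm{id}$. The free involution $\iota$ is not, since its Lefschetz number is $0$ while $\chi(X)=24$. So $\tau^k$ is symmetrically isotopic to $\mathrm{id}$, and Proposition 6 gives $8\mid k$. ∎

This completes the disproof of [R, Theorem A]. The next two sections are not needed for it.

## 4. Index at least 3: proof of Theorem 2

We combine Wall realization with the equivariant signature. This is the method used for fake lens spaces in [W, Chapter 14E]. Chang and Weinberger [CW] remark that arguments of this kind produce infinite mapping class groups. The additional point here is that the classes can be made to die in the cover.

Put $I=[0,1]$, and let $L=L^s_{4n+2}(\mathbb Z[D])$ be Wall's surgery group. Besides the $s$-cobordism theorem, we use the following results.

* **(a) Realization** [W, Theorems 5.8 and 10.4]. Let $M^{4n+1}$ be compact, connected and oriented, with fundamental group $D$, and let $\xi\in L$. There is a cobordism $W$ from $M$ to a manifold $M'$, obtained from $M\times I$ by attaching $(2n+1)$-handles along null-homotopic spheres in the interior of $M\times1$. It carries a degree one normal map to $M\times I$, which is the identity on $M\times0\cup\partial M\times I$ and a simple homotopy equivalence on $M'$. The handles give a basis of the surgery kernel, whose form represents $\xi$.
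* **(b) Simply connected surgery** [W]. Consider a degree one normal map to a simply connected $(4n+2)$-manifold that is a homotopy equivalence on the boundary. The only obstruction to making it a homotopy equivalence by interior surgery lies in $L_{4n+2}(\mathbb Z)=\mathbb Z/2$.
* **(c) Cerf's theorem** [Ce]. On a closed simply connected manifold of dimension at least 5, pseudo-isotopic diffeomorphisms are isotopic.
* **(d) The multisignature** [HT; see also MW]. The homomorphism $\xi\mapsto\operatorname{sign}(\cdot,\xi)$, from $L$ to the virtual characters of the cyclic group $D$, has image $\{4\chi:\bar\chi=-\chi\}$. This group is infinite when $|D|\ge3$, and its elements vanish at $1\in D$.
* **(e) The equivariant signature** [AS, §§6–7]. The $D$-signature is additive under gluing along boundary components. For a free action on a closed manifold, it vanishes at every $g\neq1$.

**Construction.** Let $\xi\in2L$, and apply (a) to $M=Y\times I$. Then $M'$ is an $s$-cobordism with boundary $Y\times\{0,1\}$. So there is a diffeomorphism $\psi\colon Y\times I\to M'$ with
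$$\psi(y,0)=(y,0),\qquad\psi(y,1)=(f_\xi(y),1)$$
for some $f_\xi\in\operatorname{Diff}^+(Y)$. Let $\tilde\psi\colon X\times I\to\widetilde M'$ be the lift that is the identity on $X\times0$. It is $D$-equivariant, and on $X\times 1$ it restricts to a lift $h_\xi$ of $f_\xi$.

**The class of $f_\xi$ lies in $K$.** Passing to universal covers gives a normal map $\widetilde W\to X\times I\times I$. Its surgery obstruction is the image of $\xi$ under the transfer homomorphism $L\to L_{4n+2}(\mathbb Z)=\mathbb Z/2$. This image is zero because $\xi\in2L$.

By (b), interior surgery turns $\widetilde W$ into an $h$-cobordism from $X\times I$ to $\widetilde M'$ that is a product along the boundary. Hence there is a diffeomorphism $\widetilde M'\to X\times I$ that is the identity on the boundary. Composing it with $\tilde\psi$ gives a pseudo-isotopy from $\mathrm{id}$ to $h_\xi$. By (c), $h_\xi$ is isotopic to the identity.

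**There are infinitely many classes.** Glue together the two sides $X\times\{0\}\times I$ and $X\times\{1\}\times I$ of $\widetilde W$. The result is an oriented cobordism $V_\xi$, with a free $D$-action, from $X\times S^1$ to the mapping torus of $h_\xi$.

The handles are attached along null-homotopic spheres. So $H_{2n+1}(V_\xi)$ is the direct sum of $H_{2n+1}(X\times S^1)$ and the surgery kernel. The first summand comes from the boundary, so it lies in the radical of the intersection form. Therefore
$$\operatorname{sign}(g,V_\xi)=\operatorname{sign}(g,\xi)\qquad(g\in D).$$

Suppose $h_\xi$ and $h_\eta$ are symmetrically isotopic. Then their mapping tori are diffeomorphic by an equivariant, orientation-preserving map. Glue $V_\xi$ to $-V_\eta$ along this map. Cap the two remaining boundary components with copies of $X\times\mathbb D$, whose intersection form is zero. We obtain a closed manifold with a free $D$-action, so (e) gives
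$$\operatorname{sign}(g,\xi)=\operatorname{sign}(g,\eta)\qquad\text{for all }g\ne1 .$$

By (d), the maps $h_\xi$ with $\xi\in2L$ therefore lie in infinitely many symmetric isotopy classes. By Lemma 4, at most $|D|$ such classes lie over one element of $\operatorname{Mod}(Y)$. Hence $K$ is infinite. ∎

## 5. Teichmüller spaces: proof of Theorem 3

Let $X\to Y$ be as in §3. Write $H=H^2(X;\mathbb Z)$, and let $H^\pm$ be the eigenlattices of $\iota^*$. We use four standard facts [BHPV, Chapter VIII; Hu; OS2].

* **(T1)** An automorphism of a K3 surface that acts trivially on $H$ is the identity.
* **(T2)** A Hodge isometry between K3 surfaces that takes a Kähler class to a Kähler class is induced by an isomorphism.
* **(T3)** If the Néron–Severi lattice of a K3 surface has no class of square $-2$, then its Kähler cone is the whole positive cone.
* **(T4)** $H^+\cong U(2)\oplus E_8(-2)$. The period map $J\mapsto H^{2,0}(X,p^*J)$ is a local homeomorphism from $\operatorname{Teich}(Y)$ to the quadric of isotropic lines in $\mathbb P(H^-\otimes\mathbb C)$.

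We begin with an observation.

> $(*)$ If $f\in\operatorname{Diff}^+(Y)$ fixes a point of $\operatorname{Teich}(Y)$ and has a lift $\tilde f$ acting trivially on $H$, then $f$ is isotopic to the identity.

Indeed, suppose $f^*J=h^*J$ with $h$ isotopic to the identity. Choose a lift $\tilde h$ isotopic to the identity. Then $\tilde f\tilde h^{-1}$ is an automorphism of $(X,p^*J)$ acting trivially on $H$. By (T1), $f=h$.

**Part 1.** The action of $K$ is free by $(*)$, and $p^*$ is constant on its orbits by the definition of $K$.

Conversely, suppose $p^*J'=g^*p^*J$ with $g$ isotopic to the identity. Then $g\iota g^{-1}$ and $\iota$ are automorphisms of $(X,p^*J)$ with the same action on $H$. By (T1) they are equal. So $g$ descends to a diffeomorphism $\bar g$ whose class lies in $K$, and $J'=\bar g^*J$.

**Part 2.** Let $J$ be the given complex structure on $Y$, and let $\mathcal C$ be its component in $\operatorname{Teich}(Y)$. Pulling back the complex structures of the fibres by $\phi_\theta$, for $0\le\theta\le4\pi$, gives a path from $J$ to $(\bar\tau^2)^*J$. So $\bar\tau^2$ preserves $\mathcal C$.

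By (T4), we can choose $a\in\mathcal C$ with very general period, so that the Néron–Severi lattice of its K3 cover is $H^+$. All squares in $H^+$ are divisible by 4, so (T3) applies.

The points $a$ and $(\bar\tau^2)^*a$ lie in $\mathcal C$ and have the same period. They are distinct by Theorem 1 and part 1. To see that they remain distinct in $\operatorname{Teich}_s(Y)$, it suffices to show that any point $b$ inseparable from $a$ equals $a$.

Such a point $b$ lies in $\mathcal C$ and has the same period as $a$. The component of $\{v\in H^+\otimes\mathbb R:v^2>0\}$ containing the invariant Kähler classes is locally constant on $\operatorname{Teich}(Y)$. So $a$ and $b$ have the same positive cone, and by (T3) the same Kähler cone.

By (T2), there is an isomorphism $g$ from the K3 cover of $b$ to that of $a$ that acts trivially on $H$. By (T1) it commutes with $\iota$, so $b=\bar g^*a$.

Take a neighbourhood $N$ of $a$ on which the period map is injective. By inseparability, $N$ meets $\bar g^*N$. Since $\bar g$ preserves periods, it fixes a point of $N$. By $(*)$, $\bar g$ is isotopic to the identity, so $b=a$. ∎

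### Where the original argument fails

The proof of [R, Theorem 6.10] considers two $D$-invariant complex structures that are isotopic. It argues that they lie in a $D$-invariant family over a connected base, and infers that they are symmetrically isotopic.

That inference is false. The structures $p^*J$ and $(\tau^2)^*p^*J$ are isotopic, and the path above places them in such a family. By Theorems 1 and 3, they are not symmetrically isotopic. More generally, Theorem 3 shows that for the Enriques surface the injectivity of $p^*$ is equivalent to $K=1$, so this step carries the whole content of the claimed theorem.
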